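\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pup}[1]{P^{\uparrow}_{#1}}
\newcommand{\Pdown}[1]{P^{\downarrow}_{#1}}
\newcommand{\RWup}[1]{P^{\wedge}_{#1}}
\newcommand{\RWdown}[1]{P^{\vee}_{#1}}
\newcommand{\PBX}{P_{\mathrm{BX},\pi}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\title[Modified log-Sobolev inequalities by heat flow]{A heat-flow proof of the modified log-Sobolev inequality for strongly log-concave distributions}
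\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Cryan, Guo and Mousa that the bases-exchange walk of an
  $r$-homogeneous strongly log-concave distribution has modified log-Sobolev constant at least $1/r$.
  A single differentiation along the walk replaces the passage of entropy from level to level.
  For the bases of a matroid, this gives the sharp mixing time bound directly from the augmentation axiom,
  without log-concave polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A distribution $\pi$ on subsets of $[n]=\{1,\dots,n\}$ is \emph{$r$-homogeneous} if every set in its support has $r$ elements.
It is encoded by the polynomial
\[
  g_\pi(\mathbf x)=\sum_{B\subseteq[n]}\pi(B)\prod_{u\in B}x_u .
\]
For $S\subseteq[n]$, let $\partial_S=\prod_{u\in S}\partial/\partial x_u$.
The distribution is \emph{strongly log-concave} if $\nabla^2\log\partial_Sg_\pi$ is negative semi-definite
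at the all-ones vector $\one$ whenever $\partial_Sg_\pi\neq0$.
By a theorem of \citet{ALOV19} and \citet{BH20}, the uniform distribution on the bases of any matroid has this property.

The \emph{bases-exchange walk} $\PBX$ moves on the support of $\pi$.
It discards a uniformly random element of the current set,
and then samples from $\pi$ conditioned on containing the $r-1$ elements that remain.
Its speed is governed by the \emph{modified log-Sobolev constant} \citep{BT06}.
For a chain $P$ that is reversible with respect to $\mu$, this is
\[
  \rho(P):=\inf_f\frac{\mathcal E_P(f,\log f)}{\Ent_\mu(f)},
\]
where $f$ ranges over non-constant positive functions,\footnote{Allowing $f$ to vanish gives the same constant: replace $f$ by $f+\delta$ and let $\delta\downarrow0$.} and
\[
  \mathcal E_P(f,g):=\Ex_\mu[(f-Pf)g],\qquad
  \Ent_\mu(f):=\Ex_\mu[f\log f]-\Ex_\mu f\,\log\Ex_\mu f .
\]
Our subject is the following theorem.

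\begin{theorem}[\citealp{CGM21}]\label{thm:main}
  Every $r$-homogeneous strongly log-concave distribution $\pi$ satisfies
  \[
    \rho(\PBX)\ge\frac1r .
  \]
\end{theorem}

We reprove it in the complete form given by its authors.
This covers the down-up and up-down walks on sets of every size $k$ (``level $k$''),
and includes the decay of entropy in discrete time; see Theorem~\ref{thm:complete}.
The proof quotes no result on log-concave polynomials or high-dimensional expanders.

As in the original paper, the main step is that deleting a random element from an $r$-set
shrinks entropy by a factor $1-1/r$.
We take the difference between the two sides of this inequality and let the function evolve under the walk in continuous time.
The difference tends to zero, so it is enough to show that it never increases.
Its derivative splits into terms that involve only two elements of the current set.
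Each term is handled by $\log x\le x-1$ and one covariance inequality, which is read off the definition of log-concavity.

The earlier proofs that we know of work through all the levels.
\citet{CGM21} prove an entropy inequality in rank two and extend it by an induction over contractions.
\citet{AJKPV21} start from a tangent-plane bound on $g_\pi$ and apply it in the links of every level.
The shortest earlier proof shows that the entropy at level $k$ is a convex function of $k$.
It applies the rank-two inequality in the links of every level and joins the results by the chain rule.
This argument is a special case of the local-to-global theorems of \citet[Theorem~5.4]{CLV21} and \citet[Theorem~9]{GM20},
and is written out, for matrix-valued functions, by \citet{Erc26}.

The convexity proof is itself brief once log-concavity at all levels is granted, so we state what is gained here.
The entropies at intermediate levels, the chain rule and the recursion in $k$ all disappear.
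In exchange we need one derivative and the irreducibility of the walk.
Apart from irreducibility, Theorem~\ref{thm:main} then uses only the \emph{quadratic} derivatives of $g_\pi$.
This matters most for matroids.
To be applied to them, the proofs above need the theorem that the basis polynomial is strongly log-concave,
which has its own inductive proof, for instance by the trickle-down method of \citet{Opp18}.
The quadratic case is just the fact that being parallel is an equivalence relation.
Thus the sharp mixing time bound for matroids no longer depends on that theorem.

Several ideas are borrowed.
Proving an inequality by monotonicity along a semigroup goes back at least to \citet{BE85},
and \citet{CLL04} used heat flow for inequalities between an entropy and those of its marginals.
Discrete Bochner methods were developed by \citet{BCDP06} and \citet{CDP09}.
The closest work is that of \citet{CL26},
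who obtain the \emph{spectral gap} of down-up walks from links of codimension two by such a method.
Our argument is an entropy counterpart of theirs.
Where the usual Bakry--\'Emery argument for entropy differentiates $\mathcal E_P(f,\log f)$,
we differentiate the entropy lost in one deletion.
Finally, one half of the estimate in Lemma~\ref{lem:cross} is the rank-two calculation of \citet[Lemma~10]{CGM21}.
To our knowledge, the monotonicity in Lemma~\ref{lem:contraction} is new.

Section~\ref{sec:prelim} extracts the two consequences of log-concavity that we need,
and Section~\ref{sec:main} gives the complete statement.
The proof is in Section~\ref{sec:decay}.
Section~\ref{sec:matroids} treats matroids directly.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov chains}

Logarithms are natural, and $0\log0=0$. For $x>0$,
\begin{equation}\label{eq:log}
  1-1/x\le\log x\le x-1 .
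\end{equation}
For a non-negative random variable $Y$ we write $\Ent(Y)=\Ex[Y\log Y]-\Ex Y\log\Ex Y$.
By Jensen's inequality, taking a conditional expectation of $Y$ does not increase this quantity.

Let $P$ be a finite chain that is reversible with respect to $\mu$, and let $f>0$.
Since $f$ and $Pf$ have the same mean, \eqref{eq:log} gives $\Ex_\mu[Pf\log(Pf/f)]\ge\Ex_\mu[Pf-f]=0$.
Rearranging yields the standard bound
\begin{equation}\label{eq:dirichlet}
  \mathcal E_P(f,\log f)\ge\Ent_\mu(f)-\Ent_\mu(Pf).
\end{equation}
The \emph{heat flow} of $f$ is $e^{t(P-\mathbf I)}f$, for $t\ge0$.
It stays positive and keeps its mean.
If $P$ is irreducible, it converges to the constant $\Ex_\mu f$.

\subsection{Strongly log-concave distributions}

Until Section~\ref{sec:matroids}, $\pi$ is $r$-homogeneous and strongly log-concave.
Draw $B\sim\pi$ and list its elements in a uniformly random order as $X_1,\dots,X_r$.
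This sequence is exchangeable.
Let $\pi_k$ be the law of $\{X_1,\dots,X_k\}$, and let $\M(k)$ be its support.
Thus $\pi_k(J)\propto\Pr(J\subseteq B)$, and $\pi_r=\pi$.
We abbreviate $S\cup\{u\}$ to $S+u$.

\begin{lemma}\label{lem:cov}
  Let $2\le k\le r$. For every $a:[n]\to\R$,
  \begin{equation}\label{eq:cov}
    \Cov\big(a(X_{k-1}),a(X_k)\mid X_1,\dots,X_{k-2}\big)\le0 .
  \end{equation}
\end{lemma}
\begin{proof}
  Condition on $X_1,\dots,X_{k-2}$, let $S$ be the set of their values, and put $p=\partial_Sg_\pi$.
  Now $B$ has law $\pi(\,\cdot\mid B\supseteq S)$, and $(X_{k-1},X_k)$ is a uniform pair of distinct elements of $B\setminus S$. Hence
  \[
    \Pr(X_k=u)\propto\partial_up(\one),\qquad \Pr(X_{k-1}=u,\,X_k=v)\propto\partial_u\partial_vp(\one).
  \]
  Add a constant to $a$ so that $\Ex a(X_k)=0$, that is, $a^{\mathsf T}\nabla p(\one)=0$.
  The covariance is then a positive multiple of
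  $a^{\mathsf T}\nabla^2p(\one)\,a/p(\one)=a^{\mathsf T}(\nabla^2\log p)(\one)\,a\le0$.
\end{proof}

Call two members of $\M(k)$ \emph{adjacent} if they share $k-1$ elements.
The next lemma is well known, since $\M(k)$ is the set of bases of a matroid \citep{BH20}.
We give a direct proof so as not to rely on that fact.

\begin{lemma}\label{lem:connected}
  For $1\le k\le r$, the adjacency graph on $\M(k)$ is connected.
\end{lemma}
\begin{proof}
  Otherwise, label the components by distinct numbers,
  and let $S$ be a maximal set whose supersets in $\M(k)$ do not all have the same label.
  By the definition of adjacency, $s:=|S|\le k-2$.
  By maximality, for each $S+u\in\M(s+1)$, the supersets of $S+u$ in $\M(k)$ have a common label $a(u)$.
  Condition on $X_1,\dots,X_s$ listing $S$.
  Both $a(X_{s+1})$ and $a(X_{s+2})$ equal the label of $\{X_1,\dots,X_k\}$,
  so this label has variance zero by Lemma~\ref{lem:cov}.
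  This contradicts the choice of $S$.
\end{proof}

\section{Main results}\label{sec:main}

For $1\le k\le r$, the kernel $\Pdown{k}$ deletes a uniformly random element from a set in $\M(k)$.
The kernel $\Pup{k-1}$ sends $I\in\M(k-1)$ to a superset $J\in\M(k)$ with probability proportional to $\pi_k(J)$.
If $I=\{X_1,\dots,X_{k-1}\}$ and $J=I+X_k$, these kernels act on functions as conditional expectations:
\[
  (\Pup{k-1}f)(I)=\Ex[f(J)\mid I],\qquad (\Pdown{k}g)(J)=\Ex[g(I)\mid J].
\]
In particular they are adjoint, so the down-up and up-down walks
\[
  \RWdown{k}:=\Pdown{k}\Pup{k-1},\qquad \RWup{k}:=\Pup{k}\Pdown{k+1}\quad(k<r)
\]
are reversible with respect to $\pi_k$.
Theorem~\ref{thm:main} concerns $\PBX=\RWdown{r}$.
The complete statement is as follows; it contains Theorem~7 of \citet{CGM21}.

\begin{theorem}\label{thm:complete}
  Let $\pi$ be $r$-homogeneous and strongly log-concave, and let $f:\M(k)\to\R_{\ge0}$.
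  \begin{itemize}
    \item If $1\le k\le r$, then $\Ent_{\pi_k}(\RWdown{k}f)\le\big(1-\frac1k\big)\Ent_{\pi_k}(f)$, and $\rho(\RWdown{k})\ge\frac1k$.
    \item If $1\le k<r$, then $\Ent_{\pi_k}(\RWup{k}f)\le\big(1-\frac1{k+1}\big)\Ent_{\pi_k}(f)$, and $\rho(\RWup{k})\ge\frac1{k+1}$.
  \end{itemize}
\end{theorem}

The mixing time bound follows in the usual way.
Let $\pi_{\min}$ be the least positive value of $\pi$, and assume $\pi_{\min}<1$.

\begin{corollary}\label{cor:mixing}
  From any initial state, the law of $\PBX$ after $t$ steps is within total variation distance $\varepsilon$ of $\pi$ provided that
  \[
    t\ge r\Big(\log\log\frac1{\pi_{\min}}+\log\frac1{2\varepsilon^2}\Big).
  \]
\end{corollary}

\section{Decay of relative entropy}\label{sec:decay}

Fix $2\le k\le r$, and let $J=\{X_1,\dots,X_k\}$.
We identify a function $f$ on $\M(k)$ with the random variable $f(J)$.
For distinct $i,j\in[k]$, define
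\[
  f_i:=\Ex\big[f\mid X_\ell,\ \ell\in[k]\setminus\{i\}\big],\qquad
  f_{ij}:=\Ex\big[f\mid X_\ell,\ \ell\in[k]\setminus\{i,j\}\big].
\]
All orderings of $J$ are equally likely, so
\begin{equation}\label{eq:fi}
  f_i=(\Pup{k-1}f)(J\setminus\{X_i\})\qquad\text{and}\qquad \RWdown{k}f=\frac1k\sum_{i=1}^kf_i .
\end{equation}
We first bound the terms that will appear in the derivative.

\begin{lemma}\label{lem:cross}
  Let $f>0$ and $i\ne j$, and put $R_{ij}:=\dfrac{f\,f_{ij}}{f_i\,f_j}$. Then
  $\Ex\big[(f-f_i)\log R_{ij}\big]\ge0$.
\end{lemma}
\begin{proof}
  The two halves of \eqref{eq:log} give
  \begin{equation}\label{eq:four}
    (f-f_i)\log R_{ij}\;\ge\; f\Big(1-\frac1{R_{ij}}\Big)-f_i\,(R_{ij}-1)
    \;=\;f+f_i-\frac{f\,f_{ij}}{f_j}-\frac{f_i\,f_j}{f_{ij}} .
  \end{equation}
  Each of $f$, $f_i$ and $ff_{ij}/f_j$ has mean $\Ex f$; for the third, average over $X_j$ first.
  For the last term, condition on the $X_\ell$ with $\ell\in[k]\setminus\{i,j\}$, and let $S$ be the set of their values.
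  By \eqref{eq:fi}, $f_i=a(X_j)$ and $f_j=a(X_i)$ for the same function $a(u)=(\Pup{k-1}f)(S+u)$.
  Both have conditional mean $f_{ij}$.
  By \eqref{eq:cov} and exchangeability, the conditional mean of $f_if_j$ is therefore at most $f_{ij}^2$.
  Hence $\Ex[f_if_j/f_{ij}]\le\Ex f_{ij}=\Ex f$, and the right side of \eqref{eq:four} has non-negative mean.
\end{proof}

\begin{lemma}\label{lem:contraction}
  For every $f:\M(k)\to\R_{\ge0}$,
  \[
    \Ent_{\pi_{k-1}}(\Pup{k-1}f)\le\Big(1-\frac1k\Big)\Ent_{\pi_k}(f).
  \]
\end{lemma}
\begin{proof}
  By continuity we may take $f>0$. By \eqref{eq:fi}, the claim is that
  \[
    G(f):=(k-1)\Ent(f)-\sum_{j=1}^k\Ent(f_j)\ge0 .
  \]
  Let $f$ evolve under the heat flow of $\RWdown{k}$, run at speed $k$, and suppress the time $t$ from the notation:
  \[
    \dot f=k(\RWdown{k}f-f)=\sum_{i=1}^k(f_i-f).
  \]
  By Lemma~\ref{lem:connected}, $f$ converges to a constant, so $G(f)\to0$.
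  It remains to show that $G(f)$ is non-increasing in $t$.

  The mean of $f$ is conserved. Therefore $\ddt\Ent(f)=\Ex[\dot f\log f]$,
  and $\ddt\Ent(f_j)=\Ex[(\dot f)_j\log f_j]=\Ex[\dot f\log f_j]$. This gives
  \[
    -\ddt G(f)=\sum_{i=1}^k\Ex\Big[(f-f_i)\Big((k-1)\log f-\sum_{j=1}^k\log f_j\Big)\Big].
  \]
  In the $i$th term, add $\log f_i+\sum_{j\ne i}\log(f_{ij}/f_i)$ to the second factor, which then becomes $\sum_{j\ne i}\log R_{ij}$.
  The added quantity depends only on the $X_\ell$ with $\ell\in[k]\setminus\{i\}$, and given these, $f-f_i$ has mean zero.
  So the expectation is unchanged, and by Lemma~\ref{lem:cross},
  \begin{equation}\label{eq:derivative}
    -\ddt G(f)=\sum_{i\ne j}\Ex\big[(f-f_i)\log R_{ij}\big]\ge0 .
  \end{equation}
  This proves the lemma.
\end{proof}

Lemma~\ref{lem:contraction} also holds for $k=1$, where its left side is zero.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
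  By Lemma~\ref{lem:contraction}, the operator $\Pup{k-1}$ multiplies entropy by at most $1-1/k$.
  The operator $\Pdown{k}$ is a conditional expectation, so it does not increase entropy.
  Composing the two in either order shows that both $\RWdown{k}$ and $\RWup{k-1}$ multiply entropy by at most $1-1/k$.
  The bounds on $\rho$ follow from \eqref{eq:dirichlet}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
  The density $f$ of the initial point mass with respect to $\pi$ has $\Ent_\pi(f)\le\log(1/\pi_{\min})$.
  By reversibility, the density after $t$ steps is $\PBX^{\,t}f$,
  whose entropy is at most $e^{-t/r}\log(1/\pi_{\min})\le2\varepsilon^2$.
  Pinsker's inequality bounds twice the squared total variation distance by this entropy.
\end{proof}

\begin{remark}
  If $\Ent$ is replaced by $\Var$ in the definition of $G$, the sum in \eqref{eq:derivative} becomes
  $2\sum_{i\ne j}\Ex[(f-f_i)(f-f_j)]$.
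  This is twice the quadratic form of $\mathcal L^2-\mathcal L$, where $\mathcal L=k(\mathbf I-\RWdown{k})$,
  which is the operator analysed by \citet{CL26}.
\end{remark}

\section{Matroids}\label{sec:matroids}

For $k=r$, the proofs in Section~\ref{sec:decay} use only two properties of $\pi$:
the adjacency graph on its support is connected, and \eqref{eq:cov} holds for $k=r$.
We now check both for matroids without appealing to log-concavity.
The calculation is the familiar rank-two case in \citet{ALOV19}.

Recall that a matroid is a non-empty, downward closed family of \emph{independent} sets that satisfies the augmentation axiom:
if $I$ and $I'$ are independent and $|I|<|I'|$, then $I+u$ is independent for some $u\in I'\setminus I$.
The maximal independent sets are the \emph{bases}, and their common size is the \emph{rank}.

\begin{proposition}\label{prop:matroid}
  Let $\pi$ be uniform on the bases of a matroid of rank $r\ge2$.
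  Then the adjacency graph on the bases is connected, and \eqref{eq:cov} holds for $k=r$.
\end{proposition}
\begin{proof}
  Given bases $B\ne B'$, delete an element of $B\setminus B'$ from $B$ and augment from $B'$.
  The result is adjacent to $B$ and has one more element in common with $B'$. This proves connectivity.

  Condition on $X_1,\dots,X_{r-2}$, let $S$ be the set of their values, and let $N$ consist of those $u\notin S$ for which $S+u$ is independent.
  For $u,v\in N$, write $u\sim v$ if $S+u+v$ is not a basis.
  This relation is reflexive and symmetric.
  It is also transitive: if $S+u+w$ is a basis and $v\in N$, augmenting $S+v$ from it shows that $u\not\sim v$ or $v\not\sim w$.
  The pair $(X_{r-1},X_r)$ is uniform over the pairs $(u,v)$ with $u\not\sim v$.
  Add a constant to $a$ so that $\sum_{u\in N}a(u)=0$. Summing over the equivalence classes $C$,
  \[
    \sum_{u\not\sim v}a(u)a(v)=\Big(\sum_{u\in N}a(u)\Big)^2-\sum_C\Big(\sum_{u\in C}a(u)\Big)^2\le0 .
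  \]
  Hence the covariance $\Ex[a(X_{r-1})a(X_r)]-(\Ex a(X_r))^2$ is at most zero.
\end{proof}

Proposition~\ref{prop:matroid} and Section~\ref{sec:decay} thus prove Theorem~\ref{thm:main} and Corollary~\ref{cor:mixing} for matroids from the axioms.
Since $\pi_{\min}\ge n^{-r}$ on a ground set of size $n$, the bases-exchange walk mixes in $O(r(\log r+\log\log n))$ steps.

\end{document}
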